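\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Tr}{Tr}

\title{The Number of Affine Patches Needed for Quadratic Chabauty,\\ with Applications to Atkin--Lehner Quotients of Prime Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard implementation of quadratic Chabauty takes a plane model of a curve and sees only the residue disks that are good for that model. We prove that for a curve $X/\Q$ with a rational point and good reduction at an odd prime $p$, the least number of models needed to see every disk is $\lceil \#X(\F_p)/p^2\rceil$. For $X_0^+(N)$ with $N$ prime, the least odd prime at which one model suffices is $N^{1/3+o(1)}$. In genus four, five and six, one model suffices at every good prime $p\ge5$.

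\emph{Keywords:} Rational points; quadratic Chabauty; modular curves; closed point sieve

\emph{2020 Mathematics subject classification:} 14G05 (primary); 11G20; 11G18
\end{abstract}

\section{Introduction}

Let $X_0^+(N)$ be the quotient of $X_0(N)$ by the Fricke involution $w_N$. A rational point of this curve is \emph{exceptional} if it is neither a cusp nor a CM point. Elkies \cite{Elk} conjectured that there are none for large $N$. For prime $N$, the rational points were determined by quadratic Chabauty in genus $2$ and $3$ in \cite{BBB,BDMTV}, and in genus $4$, $5$ and $6$ by Ad\v{z}aga, Arul, Beneish, Chen, Chidambaram, Keller and Wen \cite{AAB}.

The algorithm of \cite{BDMTV} rests on Tuitman's method for computing Frobenius \cite{Tui,BT}. Its input is an affine patch, that is, a possibly singular plane model $Q(x,y)=0$ monic in $y$. It treats only the residue disks that avoid the poles of $x$ and the zeros of the discriminant of $Q$, so several patches may be required. The authors of \cite{AAB} report that the search for patches was their main difficulty. They found a single patch for twelve levels, and used two for $N=197,211,223,359$.

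We determine how many patches are required, for every curve and every odd prime of good reduction. Let $k(X,p)$ be the least positive integer $k$ for which there are $k$ patches, admissible at $p$ in the sense of Definition~\ref{def}, such that every residue disk is good for one of them.

\begin{theorem}\label{main}
Let $X/\Q$ be a smooth projective geometrically connected curve with good reduction at an odd prime $p$. Then
\[
k(X,p)=\max\left(1,\left\lceil \frac{\#X(\F_p)}{p^2}\right\rceil\right).
\]
In particular, $X$ has an admissible patch without bad disks if and only if $\#X(\F_p)\le p^2$.
\end{theorem}

Points over extensions of $\F_p$ impose no condition. This matters for modular curves, which have many points over $\F_{p^2}$.

\begin{theorem}\label{modular}
Let $N$ and $p$ be distinct primes with $p$ odd.
\begin{enumerate}
\item[(a)] There is an effective absolute constant $c$ such that $k(X_0^+(N),p)=1$ whenever $p\ge cN^{1/3}(\log N)^{2/3}$.
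\item[(b)] Fix $\varepsilon>0$. As $N\to\infty$ we have $k(X_0^+(N),p)=N^{1/2+o(1)}p^{-3/2}$, uniformly for $p\le N^{1/3-\varepsilon}$.
\item[(c)] If $X_0^+(N)$ has genus $4$, $5$ or $6$ and $p\ge5$, then $k(X_0^+(N),p)=1$. This fails for $(N,p)=(197,3)$.
\end{enumerate}
\end{theorem}

These results fall short of the central question. We do not prove Elkies' conjecture for any new level. Moreover, Theorem~\ref{main} is an existence theorem: its patches may have large degree, and we claim no gain in running time.

The proof uses Poonen's closed point sieve, including his device of adding $p$-th powers \cite{PoB}, and his theorem on squarefree values \cite{PoS}. Simply ramified maps over finite fields were obtained by such a sieve in \cite{KLW}, and Lefschetz pencils in \cite{Ngu}. The local obstruction that we have to remove is the classical one of common index divisors, due to Dedekind and Hensel. Castryck and Tuitman \cite{CT} construct input for Tuitman's algorithm from curves of low genus over finite fields. In their setting the lift to characteristic zero can be chosen freely, whereas here it is given. For recent approaches to quadratic Chabauty that work from the moduli interpretation or from modular forms, see \cite{HLL,LR}.

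Section~\ref{patches} recalls the conditions on a patch and proves the lower bound in Theorem~\ref{main}. Section~\ref{strategy} constructs the patches. Section~\ref{counts} treats $X_0^+(N)$ for general $N$, and Section~\ref{data} returns to genus $4$, $5$ and $6$.

\section{Overview of affine patches}\label{patches}

Put $R=\Z_{(p)}$. Let $\cX/R$ be a smooth projective model of $X$, let $C/\F_p$ be its special fibre, and let $g$ be its genus. Residue disks correspond to the points of $C(\F_p)=X(\F_p)$.

A \emph{patch} is a pair $(x,y)$ of generators of $\Q(X)$ such that the monic minimal polynomial $Q$ of $y$ over $\Q(x)$ has coefficients in $R[x]$. Let $\Delta\in R[x]$ be its discriminant, and let $r$ be the monic squarefree polynomial with the same zeros as $\Delta$.

\begin{definition}\label{def}
A patch is \emph{admissible} at $p$ if the following hold.
\begin{enumerate}
\item[(A1)] The function $x$ defines a finite morphism $\cX\to\PP^1_R$.
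\item[(A2)] The leading coefficient of $\Delta$ is a unit of $R$, and $r$ is squarefree modulo $p$.
\item[(A3)] The geometric points of $X$ at which $r(x)=0$ or $x=\infty$ have distinct reductions.
\end{enumerate}
A point $P\in C(\F_p)$, or its residue disk, is \emph{good} if $x(P)\ne\infty$ and $r(x(P))\neq0$. Otherwise it is \emph{bad}.
\end{definition}

Conditions (A1)--(A3) are a geometric form of the good reduction hypotheses of \cite{Tui,BT}. The integral bases needed there exist: by (A1), the coordinate rings of $\cX$ over $R[x]$ and $R[1/x]$ are finite projective modules, hence free by Seshadri's theorem.

\begin{lemma}\label{lower}
An admissible patch has at most $p^2$ good disks.
\end{lemma}

\begin{proof}
The ring $R[x,1/\Delta][y]$ is finite \'etale over $R[x,1/\Delta]$, hence normal. By (A1) it is therefore the coordinate ring of the open subset of $\cX$ where $x\neq\infty$ and $\Delta\ne0$. By (A2) this subset contains all good points. So $(x,y)$ maps the good points injectively to $\F_p^2$.
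\end{proof}

\section{Construction of the patches}\label{strategy}

We prove the following converse. Theorem~\ref{main} follows from it and Lemma~\ref{lower}, by dividing $C(\F_p)$ into sets of at most $p^2$ points.

\begin{theorem}\label{interp}
Let $\Sigma\subseteq C(\F_p)$, and let $(\alpha,\beta)\colon\Sigma\to\F_p^2$ be injective. There is an admissible patch such that $r$ has no root in $\F_p$ and $(x(P),y(P))=(\alpha(P),\beta(P))$ for all $P\in\Sigma$.
\end{theorem}

The strategy is as follows. We make every point of small degree outside $\Sigma$ a pole of $x$, so that such points cannot crowd a finite fibre. We then choose $x$ and $y$ on $C$ so that the branching and the singularities are as simple as possible. These properties persist in every lift with the same polar divisors. At infinity, we separate the branches by giving $y$ poles of different orders.

\subsection{The polar divisor}

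By the Weil bound we can fix $e_0\ge1$ such that $C$ has a closed point outside $\Sigma$ of degree at most $e_0$, and
\begin{equation}\label{e0}
\#C(\F_{p^e})\le2p^e,\quad 4p^{e/2}\le p^e,\quad 4e\le p^e\quad(e>e_0),\qquad 42\sum_{e>e_0}p^{-e/2}<\frac12 .
\end{equation}
Note that at most $2p^{e/2}$ elements of $\F_{p^e}$ lie in a proper subfield.

Let $z_1,\dots,z_s$ be the closed points of degree at most $e_0$ outside $\Sigma$. They need not lift to divisors on $\cX$, so we pair each with a second point. Let $\mathcal H$ be a relatively ample line bundle on $\cX$. By the Chebotarev theorem for function fields, every divisor class of sufficiently large degree on $C$ contains a closed point. Hence there are distinct closed points $z_i'$ of degree greater than $e_0$ such that
\[
A_i=z_i+z_i'
\]
is the divisor of a section of $\mathcal H^{n_i}|_C$, where $n_i$ is large enough that $H^1(C,\mathcal H^{n_i})=0$. Lifting these sections gives disjoint divisors $\cA_i\subset\cX$, finite \'etale over $R$, with special fibres $A_i$. Put
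\[
A=\sum_iA_i,\qquad \cA=\sum_i\cA_i,\qquad U=C\setminus A,\qquad U'=U\setminus\Sigma .
\]
Every closed point of $U'$ has degree greater than $e_0$. We also regard $\Sigma$ as a reduced divisor.

\subsection{The first coordinate}

\begin{proposition}\label{propx}
For every sufficiently large prime $M$ there is $x\in\F_p(C)$ with polar divisor $MA$ and the following properties.
\begin{enumerate}
\item[(X1)] At each $P\in\Sigma$, the map $x$ is unramified and $x(P)=\alpha(P)$.
\item[(X2)] All ramification indices of $x$ on $U$ are at most $2$.
\item[(X3)] Distinct geometric ramification points in $U$ have distinct images.
\item[(X4)] For $e>e_0$, each $a\in\overline{\F}_p$ has at most $p^e/2$ geometric preimages of degree exactly $e$ over $\F_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
In $H^0(C,\cO(MA))$, prescribe a nonzero leading coefficient at each point of $A$, and the value $\alpha(P)$ and a nonzero derivative at each $P\in\Sigma$. For large $M$ this defines a nonempty coset $\mathcal L$ of
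\[
W=H^0(C,\cO((M-1)A-2\Sigma)).
\]
Its elements have polar divisor $MA$ and satisfy (X1). Choose $x\in\mathcal L$ uniformly at random. Implied constants below are independent of $M$.

Put $n=(M-1)\deg A-2\#\Sigma-2g+1$. By Riemann--Roch, the restriction of $x$ to any effective divisor on $U'$ of degree at most $n$ is uniformly distributed.

\emph{Points of degree $e$ with $e_0<e\le n/4$.} There are at most $2p^e/e$ closed points of degree $e$. We bound the probabilities of four events.

First, ramification index at least $3$ at a given point has probability $p^{-2e}$. The total is at most $2p^{-e}$.

Second, a given point is ramified, with value in a proper subfield of its residue field, with probability at most $p^{-e}\cdot2p^{-e/2}$. The total is at most $4p^{-e/2}$.

Third, two distinct closed points of degrees $e$ and $e'\le e$ are both ramified, with the same image, with probability at most $p^{-e-e'}\cdot e'p^{-e}$. The total over all such pairs and all $e'$ is at most $4p^{-e}$.

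Fourth, count the ordered pairs of non-conjugate geometric points of $U'$ of degree $e$ with the same image. The expected number is at most $4p^e$. If (X4) fails for $e$, there are at least $(p^e/2)(p^e/2-e)\ge p^{2e}/8$ such pairs. By Markov's inequality this has probability at most $32p^{-e}$.

By \eqref{e0}, the probability that one of these events occurs for some $e$ is less than $1/2$.

\emph{Points of degree $e>n/4$.} For large $M$, condition (X4) is automatic in this range, since $p^e/2\ge M\deg A=\deg x$.

Fix $t\in\cO(U)$ with $dt\ne0$, with poles of order at most $\mu$. Put
\[
M'=\lfloor(M-1-\mu)/p\rfloor,\qquad W'=H^0(C,\cO(M'A-\Sigma)).
\]
If $h\in W'$, then $h^p$ and $th^p$ lie in $W$. So if $x_0\in\mathcal L$ and $h\in W'$ are uniform and independent, both $x_0+h^p$ and $x_0+th^p$ are uniform in $\mathcal L$. By Riemann--Roch there is $n'\gg M$ such that evaluations at any $n'$ distinct geometric points of $U'$ are linearly independent on $W'\otimes\overline{\F}_p$. Also, $m$ affine conditions with $\overline{\F}_p$-independent linear parts hold for a proportion at most $p^{-m}$ of $W'$.

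For (X2), write $x=x_0+th^p$ and $\partial=d/dt$, so that
\[
\partial x=\partial x_0+h^p,\qquad\partial^2x=\partial^2x_0 .
\]
For large $M$, the map $t$ is unramified at all points of degree at least $\lfloor n/4\rfloor$. Since $p$ is odd, evaluation at one point of degree $\lfloor n/4\rfloor$ shows that $\partial^2x_0$ vanishes identically with probability at most $p^{-\lfloor n/4\rfloor}$. Otherwise it has $O(M)$ zeros. A point of degree greater than $n/4$ at which (X2) fails is one of these zeros, and $\partial x$ vanishes there. The latter condition prescribes $h$ at more than $n/4$ geometric points. So, given $x_0$, the probability of failure is $O(Mp^{-\min(n/4,n')})$.

For (X3), write $x=x_0+h^p$ and fix $x_0$. Then $dx=dx_0$, which is nonzero because $p\nmid M$. Thus the $O(M)$ ramification points in $U$ do not depend on $h$, and they lie in $U'$. Let $P\ne P'$ be two of them, with $P$ of degree $e>n/4$, and let $\phi$ denote Frobenius. If $x(P)=x(P')$, then
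\begin{equation}\label{conj}
h(\phi^iP)-h(\phi^iP')=\bigl(x_0(\phi^iP')-x_0(\phi^iP)\bigr)^{1/p}\qquad(0\le i<e).
\end{equation}
Put $m=\min(\lfloor e/3\rfloor,\lfloor n'/2\rfloor)\gg M$. We can select $m$ indices so that no selected $\phi^iP$ equals a selected $\phi^jP'$. This is automatic if $P'$ is not conjugate to $P$. Otherwise each selected index rules out at most two others. The selected conditions in \eqref{conj} are independent, so they hold with probability at most $p^{-m}$. There are $O(M^2)$ pairs $(P,P')$.

The total probability of failure is therefore at most $1/2+o(1)$ as $M\to\infty$.
\end{proof}

Fix such a prime $M$, larger than the cardinality of the residue field of every point of $A$, and fix such an $x$. Put $d=M\deg A$. The ring $B=\cO(U)$ is free of rank $d$ over $\F_p[x]$. Its discriminant $\mathfrak d$ is squarefree by (X2) and (X3), because ramification of index $2$ is tame. By (X1) and (X3), every root of $\mathfrak d$ has degree greater than $e_0$. In particular $\mathfrak d$ is prime to $x^p-x$.

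\subsection{The second coordinate}

For $y\in B$, let $I(y)\in\F_p[x]$ be the determinant of $1,y,\dots,y^{d-1}$ in a basis of $B$. The characteristic polynomial of $y$ has discriminant $I(y)^2\mathfrak d$. A prime $\mathfrak q$ of $\F_p[x]$ does not divide $I(y)$ precisely when $y$ generates the algebra $B/\mathfrak qB$ over $\F_p[x]/\mathfrak q$.

\begin{lemma}\label{local}
For every $\mathfrak q$, the algebra $B/\mathfrak qB$ has a generator taking the value $\beta(P)$ at each $P\in\Sigma$ above $\mathfrak q$.
\end{lemma}

\begin{proof}
Put $\kappa=\F_p[x]/\mathfrak q$. The algebra is a product, over the points $z$ above $\mathfrak q$, of rings $\kappa(z)$ or $\kappa(z)[\epsilon]/(\epsilon^2)$. It suffices to find generators $\theta_z$ of $\kappa(z)/\kappa$ with distinct minimal polynomials. The element with components $\theta_z$ or $\theta_z+\epsilon$ is then a generator.

For $P\in\Sigma$ take $\theta_P=\beta(P)$. These values are distinct in each fibre because $(\alpha,\beta)$ is injective. All other points have degree $e>e_0$. By \eqref{e0}, at least $p^e/2$ elements generate $\F_{p^e}$. By (X4), at most $p^e/2$ geometric points of degree $e$ lie above a given root of $\mathfrak q$. In both sets the Galois orbits over $\kappa$ have size $[\F_{p^e}:\kappa]$, so there are enough minimal polynomials.
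\end{proof}

We use the following result of Poonen.

\begin{theorem}[{\cite[Theorem~3.4]{PoS}}]\label{poonen}
Let $f\in\F_p[x][T_1,\dots,T_d]$ be squarefree over $\F_p(x)$. For each prime $\mathfrak q$, let $\rho_{\mathfrak q}$ be the proportion of tuples $T$ modulo $\mathfrak q^2$ with $\mathfrak q^2\nmid f(T)$. As all $D_i\to\infty$, the proportion of $T\in\F_p[x]^d$ with $\deg T_i\le D_i$ for which $f(T)$ is squarefree tends to $\prod_{\mathfrak q}\rho_{\mathfrak q}$.
\end{theorem}

For $j\ge0$, put $m_i=1+(i+j)M$ and $G_j=\sum_im_iA_i$. The $m_i$ are distinct and prime to $M$.

\begin{proposition}\label{propy}
For all large $j$ there is $y\in H^0(C,\cO(G_j))$ with the following properties.
\begin{enumerate}
\item[(Y1)] For each $i$, the function $y^M/x^{m_i}$ takes distinct nonzero values at the geometric points of $A_i$.
\item[(Y2)] We have $y(P)=\beta(P)$ for $P\in\Sigma$, and $I(y)$ is prime to $(x^p-x)\mathfrak d$.
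\item[(Y3)] The polynomial $I(y)$ is squarefree.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $x_*\cO(G_0)=\bigoplus_{l=1}^d\cO_{\PP^1}(c_l)$. Since $G_j=G_0+jx^*(\infty)$, this gives a basis $b_1,\dots,b_d$ of $B$ such that
\[
H^0(C,\cO(G_j))=\Bigl\{\sum_lT_lb_l:\ \deg T_l\le c_l+j\Bigr\}.
\]
Densities will refer to these boxes as $j\to\infty$.

Over $\overline{\F_p(x)}$, the form $I(\sum T_lb_l)$ is a nonzero constant times $\prod_{u<v}(\sigma_uy-\sigma_vy)$, where the $\sigma_u$ are the $d$ embeddings of $\F_p(C)$. The embeddings are linearly independent, so these linear factors are pairwise non-proportional. Thus Theorem~\ref{poonen} applies to $I$. Modulo almost every $\mathfrak q$, the hypersurface $I=0$ is geometrically reduced, so its singular locus has codimension at least $2$ in affine space. Counting smooth and singular points gives
\[
\rho_{\mathfrak q}=1-O(p^{-2\deg\mathfrak q}).
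\]
Every $\rho_{\mathfrak q}$ is positive by Lemma~\ref{local}. Hence $\rho=\prod_{\mathfrak q}\rho_{\mathfrak q}>0$.

Condition (Y1) depends only on the image of $y$ in $\cO(G_j)|_A$, and some image satisfies it. Indeed, the $M$-th power map is bijective on each residue field of $A$. So we can make the values at $z_i$ and $z_i'$ generate the multiplicative groups of their residue fields, and these fields have different degrees. Condition (Y2) depends only on $y$ modulo $(x^p-x)\mathfrak d$, and some class satisfies it by Lemma~\ref{local}.

Let $S_e$ be the set of $y$ such that $\mathfrak q^2\nmid I(y)$ whenever $\deg\mathfrak q\le e$. By Riemann--Roch, conditions at finitely many distinct places are independent for large $j$. So the elements of $S_e$ satisfying (Y1) and (Y2) have lower density at least $\gamma\rho$, where $\gamma>0$ does not depend on $e$. By Theorem~\ref{poonen}, the elements of $S_e$ that fail (Y3) have density
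\[
\prod_{\deg\mathfrak q\le e}\rho_{\mathfrak q}-\rho ,
\]
which is less than $\gamma\rho$ for large $e$.
\end{proof}

\subsection{Lifting}

\begin{proof}[Proof of Theorem~\ref{interp}]
We may assume that $MA$ and $G_j$ have degree greater than $2g-2$. Then the functions just constructed lift to
\[
x\in H^0(\cX,\cO(M\cA)),\qquad y\in H^0\bigl(\cX,\cO(\textstyle\sum_im_i\cA_i)\bigr).
\]
The sections $1$ and $x$ of the relatively ample bundle $\cO(M\cA)$ have no common zero on $C$, hence none on $\cX$. They define a finite flat morphism to $\PP^1_R$ of degree $d$. This proves (A1).

The function $y$ is integral over $R[x]$. Its characteristic polynomial has discriminant
\[
\Delta=\mathcal I^2\mathcal D,
\]
where $\mathcal D\in R[x]$ is the discriminant of $\cO(\cX\setminus\cA)$ and $\mathcal I\in R[x]$ is the index of $y$. Up to constants, these reduce to $\mathfrak d$ and $I(y)$. In particular $\Delta\ne0$, so $(x,y)$ is a patch.

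We claim that $\Delta$ has the same degree as its reduction. Condition (Y1) holds on the generic fibre too, since $\cA_i$ is finite \'etale over $R$. In either characteristic, consider the $d$ expansions of $y$ in powers of $x^{-1/M}$. They exist because $p\nmid M$. The $M$ expansions at a geometric point $P$ of $\cA_i$ have leading terms
\[
\theta x^{m_i/M},\qquad \theta^M=(y^M/x^{m_i})(P).
\]
All $M$ roots $\theta$ occur, because $m_i$ is prime to $M$. By (Y1), and since the $m_i$ are distinct, the $d$ leading terms are pairwise distinct. If $\lambda_1,\dots,\lambda_d$ are their exponents, the discriminant therefore has degree $\sum_{u\ne v}\max(\lambda_u,\lambda_v)$. This is the same in both characteristics, proving the claim.

Consequently $\Delta$, $\mathcal I$ and $\mathcal D$ have unit leading coefficients. The reduction of $\mathcal I\mathcal D$ is squarefree and prime to $x^p-x$, by (Y2), (Y3) and the properties of $\mathfrak d$. Hence $r$ is a unit multiple of $\mathcal I\mathcal D$. This proves (A2), and shows that $r$ has no root in $\F_p$.

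Finally, in both characteristics there are $d$ geometric points above a root of $\mathcal I$, $d-1$ above a root of $\mathcal D$, and $\deg A$ above $\infty$. Reduction is surjective on each fibre of a finite flat morphism, so it is bijective on these fibres. Together with (A2), this proves (A3). The values on $\Sigma$ are given by (X1) and (Y2).
\end{proof}

Proposition~\ref{propx} does not use the injectivity of $(\alpha,\beta)$. So there is always a single simply branched function $x$, tame at infinity, for which no point of $C(\F_p)$ lies above a branch point or above $\infty$. The bound $p^2$ comes entirely from the singularities of the plane model.

\section{The curves $X_0^+(N)$ of prime level}\label{counts}

Let $h(D)$ be the class number of the quadratic order of discriminant $D$. For squarefree $n\ge5$, put
\[
\nu(n)=\begin{cases}h(-4n)+h(-n)&\text{if }n\equiv3\pmod4,\\ h(-4n)&\text{otherwise.}\end{cases}
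\]
The next proposition is a standard consequence of the trace formula.

\begin{proposition}\label{count}
If $p$ and $N>4p$ are primes, then
\[
\tfrac14\nu(Np)+1\le\#X_0^+(N)(\F_p)\le\tfrac14\nu(Np)+p+1 .
\]
\end{proposition}

\begin{proof}
For $N>4p$, the trace formula with Atkin--Lehner operators \cite{SZ} reads
\[
\Tr\bigl(T_pw_N\mid S_2(\Gamma_0(N))\bigr)=p+1-\tfrac12\nu(Np).
\]
By the Eichler--Shimura relation,
\[
\#X_0^+(N)(\F_p)=p+1-\tfrac12\bigl(\Tr T_p+\Tr T_pw_N\bigr)=\tfrac14\nu(Np)+\tfrac12\#X_0(N)(\F_p).
\]
The curve $X_0(N)$ has two cusps, both rational. It remains to see that it has at most two rational points above each $j\in\F_p$.

Choose $E/\F_p$ with invariant $j$ and Frobenius endomorphism $\pi$. The points in question are the $\pi$-stable orbits of lines in $E[N]$ under the geometric automorphism group of $E$. By Burnside's lemma, their number is the average, over automorphisms $u$, of the number of eigenlines of $u\pi$. The characteristic polynomial of $u\pi$ has nonzero discriminant of absolute value at most $4p<N$. So $u\pi$ is not scalar on $E[N]$, and it has at most two eigenlines.
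\end{proof}

\begin{proof}[Proof of Theorem~\ref{modular}(a) and (b)]
Suppose first that $4p<N$. The class number formula gives $\nu(n)\ll\sqrt n\log n$ with an effective constant. Hence $\#X_0^+(N)(\F_p)\ll\sqrt{Np}\log N$, and this count is at most $p^2$ in the range of (a) if $c$ is large enough.

If $4p>N$, the genus of $X_0^+(N)$ is at most $(N+1)/12\le p/3$. The Weil bound then gives at most $p+1+\frac23p^{3/2}\le p^2$ points. Part (a) now follows from Theorem~\ref{main}.

Siegel's theorem gives $\nu(n)=n^{1/2+o(1)}$. For $p\le N^{1/3-\varepsilon}$, Proposition~\ref{count} therefore yields
\[
\#X_0^+(N)(\F_p)/p^2=N^{1/2+o(1)}p^{-3/2},
\]
which tends to infinity. Part (b) follows from Theorem~\ref{main}.
\end{proof}

\section{Results in genus 4, 5, 6}\label{data}

\begin{proof}[Proof of Theorem~\ref{modular}(c)]
For $g\le6$ and $p\ge7$, the Weil bound gives at most $p+1+12\sqrt p\le p^2$ points. For $p=5$ we use Ihara's bound \cite{Iha},
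\[
\#C(\F_q)\le q+1+\tfrac12\Bigl(\sqrt{(8q+1)g^2+4(q^2-q)g}-g\Bigr).
\]
For $q=5$ and $g\le6$ the right side is less than $25.2$, so there are at most $25$ points. In both cases Theorem~\ref{main} gives $k=1$.

Counting reduced forms gives $h(-591)=22$. As $591\equiv7\pmod8$, also $h(-4\cdot591)=22$, so $\nu(3\cdot197)=44$. By Proposition~\ref{count}, the curve $X_0^+(197)$ has between $12$ and $15$ points over $\F_3$. Hence $k(X_0^+(197),3)=2$.
\end{proof}

At $p=3$ the answer depends on the level. For instance $\nu(3\cdot163)=h(-1956)=20$, so $X_0^+(163)$ has at most $9$ points over $\F_3$ and one patch suffices.

The table lists the four levels for which \cite{AAB} used two patches, together with the prime used there. In each case one admissible patch suffices at the same prime.

\begin{center}
\begin{tabular}{ccccc}
\toprule
$N$&$p$&Weil bound for $\#X_0^+(N)(\F_p)$&$p^2$&$k(X_0^+(N),p)$\\
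\midrule
197&23&81&529&1\\
211&31&98&961&1\\
223&19&72&361&1\\
359&7&39&49&1\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
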